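\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{defin}{Definition}[section]

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}

\def\proof{\smallskip\noindent{\it Proof.} }
\newcommand{\qed}{\hspace{0.1in}\rule{1.5mm}{3.5mm}}

\title{Small cancellation graphs as local limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider an involution-invariant random simply connected polygonal complex
with vertex degrees at most $d$. Suppose that at each edge the small
cancellation ratios of the faces through that edge add up to at most $1/12$.
We prove that the underlying graph, with any invariant labeling, is a local
limit of finite graphs. Thus the Aldous--Lyons conjecture holds for a class
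that contains the trees and also one-ended graphs having every finite graph as
a minor. The main step is to show that each such complex carries a random
spanning tree invariant under all of its automorphisms.
\end{abstract}

\section{Introduction}

Graphs are simple and locally finite, and their vertices may carry labels from
a fixed finite set. For a finite graph $G$ and a rooted labeled ball $\alpha$
of radius $r$, write $p_G(\alpha)$ for the proportion of vertices whose
$r$-ball is isomorphic to $\alpha$. Let $\mu$ be a probability measure on
connected rooted graphs with degrees at most $d$. We call $\mu$ {\bf sofic} if
it is a local limit in the sense of \cite{BS}. That is, there are finite graphs
$G_n$ with degrees at most $d$ such that, for every $\alpha$, the number
$p_{G_n}(\alpha)$ tends to the $\mu$-probability of seeing $\alpha$ at the root.

Sofic measures are involution-invariant (see Section \ref{invol}), and Aldous
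and Lyons \cite{AL} asked whether the converse holds. Answering a question of
Bollob\'as and Riordan, Elek \cite{E} proved it for trees; see also
\cite{Bow,EL,BLS}. In general the converse is false \cite{BCLV,BCV}, so the
problem is now to find the geometric hypotheses under which it is true. It holds
for planar graphs \cite{AHNR,CGMT,Ti,Ish}, and for graphs with an excluded
finite minor, by Sol\'e-Pi \cite{SP} in the one-ended case and by Xiang and Zou
\cite{XZ} in general. The last authors ask for substantially weaker geometric
conditions. We give a condition that puts no restriction on minors. It asks
instead that the cycles generating the graph be long compared with their
overlaps.

\smallskip
A {\bf complex} is a pair $X=(G,\cF)$, where $G$ is a connected graph and $\cF$
is a set of cycles of $G$, called {\bf faces}. It is {\bf simply connected} if
gluing a disc to each face gives a simply connected space. A {\bf piece} is a
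path of positive length contained in two different faces. For a face $f$, let
$|f|$ be its length and let $\ell(f)$ be the length of the longest piece in $f$,
with $\ell(f)=1$ if there is none. The {\bf small cancellation ratio} of $f$ is
$$\lambda(f)=\ell(f)/|f|\,.$$
The {\bf link} of a vertex $v$ is the multigraph whose vertices are the edges
at $v$, in which each face through $v$ joins its two edges at $v$.

\begin{defin}\label{thin}
A simply connected complex is {\bf thin} if one of the following holds.
\begin{itemize}
\item[{\rm (A)}] $\sum_{f\ni e}\lambda(f)\leq 1/12$ for every edge $e$.
\item[{\rm (B)}] All faces have even length, no link has a cycle of length $2$
or $3$, and $\sup_e\sum_{f\ni e}1/|f|<1/2$.
\end{itemize}
\end{defin}

\begin{theorem}\label{theorem1}
Let $\mu$ be an involution-invariant probability measure on rooted labeled
complexes with degrees at most $d$, concentrated on thin complexes. Then the law
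of the underlying labeled graph is sofic.
\end{theorem}

The labels may depend on the complex and on each other in any invariant way.
The theorem is a consequence of the following statement about a single complex.

\begin{theorem}\label{theorem2}
Every thin complex has a random spanning tree whose law is invariant under all
automorphisms of the complex. The law can be chosen canonically, in the sense of
Section \ref{invol}.
\end{theorem}

The thin complexes with no faces are the trees. Condition (A) holds if every
edge lies in at most $k$ faces and $\lambda(f)\leq 1/(12k)$ for every face.
In particular, Theorem \ref{theorem1} covers all simply connected complexes of
degree at most $d$ in which no two faces share two consecutive edges and every
face has length at least $12d$. Condition (A) puts no upper bound on the
lengths of the faces, or on the number of faces through an edge.

For $p\geq4$ and $k\geq 3$, let $I_{p,k}$ be the right-angled building whose
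faces are $p$-gons and whose links are complete bipartite graphs $K_{k,k}$
(Bourdon \cite{Bou}; for $p=4$ it is a product of two trees). It satisfies (B)
when $p$ is even and $p>2k$. Its graph is vertex-transitive, one-ended and not
planar, so by Thomassen's theorem \cite{Th} it has every finite graph as a
minor. Hence the results on excluded minors do not reach the thin complexes.

The same examples show that the hypotheses of Theorem \ref{theorem2} are
optimal up to a constant factor. If $p\leq k+1$, then the Euler characteristic
per vertex of $I_{p,k}$, namely $1-k+k^2/p$, is positive. A torsion-free uniform
lattice then has positive second $\ell^2$-Betti number, and by Gaboriau's
theorem \cite{Ga} there is no invariant random spanning tree. Thus $1/12$ in (A)
cannot be replaced by $3/4$, and $1/2$ in (B) cannot be replaced by $1$. We do
not determine the best constants, and our argument gives no information about
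small cancellation complexes with many more faces at an edge.

When $X$ covers a finite complex there is an algebraic route to statements like
Theorem \ref{theorem1}. The theorems of Wise \cite{W}, Agol \cite{Ag} and Kielak
and Linton \cite{KL} show that many small cancellation groups are virtually
free-by-cyclic. That route needs a group, whereas the complexes in Theorem
\ref{theorem1} may have no symmetries.

Our proof deletes one edge for each face, as is done for planar graphs in
\cite{CGMT}. There an edge lies in two faces, and the deleted edges come from a
one-ended forest in the dual graph. When three or more faces meet at an edge
there is no dual graph. We replace it by a system of branching walls, a variant
of the hypergraphs of \cite{W}. On these walls we order the faces by random
levels, built from weights that satisfy matching equations as in \cite{Bow,E}.
Using levels to make a peeling process succeed is reminiscent of spatial
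coupling in coding theory \cite{KRU}.

\section{Involution invariance}\label{invol}

The $r$-ball of a rooted complex consists of the $r$-ball of its graph and the
faces contained in that ball. The balls define the Borel structure on
isomorphism classes of rooted complexes. A probability measure $\mu$ on this
space is {\bf involution-invariant} \cite{AS,AL} if
\begin{equation}\label{inv}
\E_\mu\sum_{x\sim o}F(X,o,x)=\E_\mu\sum_{x\sim o}F(X,x,o)
\end{equation}
for every nonnegative Borel function $F$ of the isomorphism class of a complex
with an ordered pair of adjacent vertices. Here $o$ is the root. The same
definition applies to graphs, and to complexes with additional decorations.

Suppose that each complex $X$ in some class is assigned a probability measure
$\nu_X$ on decorations of $X$, for instance on its subgraphs. We call the
assignment {\bf canonical} if it is Borel and every isomorphism $X\to X'$
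carries $\nu_X$ to $\nu_{X'}$. No root is involved. Each random choice below is
given by explicit formulas in countably many parameters of $X$, so its
measurability is automatic.

\begin{lemma}\label{canon}
If $\mu$ is involution-invariant and $\nu_X$ is canonical, then the law of
$(X,o)$, decorated by a sample of $\nu_X$, is involution-invariant.
\end{lemma}
\proof
Let $F$ be a function of the decorated complex and two adjacent vertices. Its
integral with respect to $\nu_X$ depends only on the isomorphism class of the
undecorated triple. Apply (\ref{inv}) to this integral. \qed

\vskip0.1in
We shall use the labeled form of the theorem on trees.

\begin{propo}[\cite{Bow,E,EL,BLS}]\label{trees}
Every involution-invariant probability measure on rooted trees with degrees at
most $d$ and vertex labels from a finite set is sofic.
\end{propo}

\section{Blocks and walls}\label{walls}

A {\bf block system} $\cB$ on a complex is a choice, for every face $f$, of a
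partition of the edges of $f$ into nonempty sets called {\bf blocks}. Blocks of
different faces are regarded as different. We write $|B|$ for the number of
edges in the block $B$.

The {\bf wall graph} $W(\cB)$ is the bipartite graph whose nodes are the blocks
and the edges of $G$, with $B$ joined to $e$ when $e\in B$. An edge $e$ lies in
exactly one block of each face through $e$. A cycle in $W(\cB)$ is therefore a
cyclic sequence
\begin{equation}\label{cycle}
B_1,e_1,B_2,e_2,\dots,B_n,e_n\qquad(n\geq2),
\end{equation}
where $e_{i-1}$ and $e_i$ are different edges of $B_i$, and the faces $f_i$ of
the blocks $B_i$ satisfy $f_i\neq f_{i+1}$. Indices are taken modulo $n$.

The goal of this section is the following proposition.

\begin{propo}\label{blocks}
Every thin complex has a canonical random block system $\cB$ such that $W(\cB)$
is a forest and
\begin{equation}\label{harmonic}
\sum_{B\ni e}\frac1{|B|}\leq\theta\qquad\mbox{for every edge $e$,}
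\end{equation}
where $\theta\in(0,1)$ is a canonically chosen number.
\end{propo}

The distance between two edges of a face means the distance between their
midpoints along that face.

\begin{lemma}\label{partition}
Let $s\geq1$ and $L\geq 4s$ be integers. The edges of a cycle of length $L$ can
be partitioned into sets of size at least $L/(3s)$ so that different edges in
the same set are at distance at least $s$.
\end{lemma}
\proof
Write $L=2sa+t$ with $0\leq t<2s$, and number the edges $0,\dots,L-1$ in cyclic
order. For $j<2sa$, give edge $j$ the color $j \bmod 2s$. For $0\leq i<t$, give
edge $2sa+i$ the color $i$ if $t\geq s$, and the color $s+i$ if $t<s$.

The gaps between cyclically consecutive edges of one color belong to
$\{2s,\,t,\,2s+t\}$ in the first case, and to $\{2s,\,s,\,s+t,\,2s+t\}$ in the
second. So all gaps are at least $s$. Each of the $2s$ colors is used at least
$a=\lfloor L/(2s)\rfloor$ times. Since $\lfloor x\rfloor\geq 2x/3$ for
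$x\geq2$, we have $a\geq L/(3s)$. \qed

\vskip0.1in
We need Greendlinger's lemma in the following form. It follows from
\cite[Theorem 9.4]{MW}, applied to a disc diagram of least area. Such a diagram
has no spurs when its boundary does not backtrack, so it is a single cell or has
a cell whose inner path consists of at most three pieces.

\begin{lemma}\label{green}
Let $X$ be a simply connected complex with $\lambda(f)<1/6$ for all faces $f$.
Let $\beta$ be a closed walk of positive length which does not backtrack, even
as a cyclic walk. Then there is a face $g$ such that the cyclic walk $\beta$ has
a subwalk of length at least $|g|-3\ell(g)$ running along $g$.
\end{lemma}

\begin{lemma}\label{forestA}
Let $X$ be simply connected, with $\lambda(f)\leq1/12$ for all faces $f$.
Suppose that different edges in a block of $f$ are always at distance at least
$3\ell(f)$. Then $W(\cB)$ is a forest.
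\end{lemma}
\proof
Suppose that (\ref{cycle}) is a cycle. Let $\alpha_i$ be a shortest arc of $f_i$
from the midpoint of $e_{i-1}$ to the midpoint of $e_i$. Then
$$3\ell(f_i)\leq|\alpha_i|\leq|f_i|/2\,.$$
Let $\tau_i$ be the longest final segment of $\alpha_i$ that is retraced at the
start of $\alpha_{i+1}$. It may be a single point. The segment $\tau_i$ begins
in the middle of $e_i$ and lies in both $f_i$ and $f_{i+1}$, so it is a proper
part of a piece. Hence $|\tau_i|<\min(\ell(f_i),\ell(f_{i+1}))$.

Remove $\tau_{i-1}$ and $\tau_i$ from the two ends of $\alpha_i$, and call the
remaining arc $\beta_i$. Then
\begin{equation}\label{beta}
\ell(f_i)<|\beta_i|\leq|f_i|/2\,.
\end{equation}
If $\tau_i$ is a point, then $\beta_i\beta_{i+1}$ passes straight through the
midpoint of $e_i$. Otherwise $\beta_i$ ends at a vertex and, by the maximality
of $\tau_i$, the arc $\beta_{i+1}$ leaves that vertex by a different edge.
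So $\beta=\beta_1\cdots\beta_n$ is a closed walk without backtracking. We extend
it periodically in both directions.

By Lemma \ref{green}, $\beta$ has a subwalk $Q$ along some face $g$ with
$$|Q|\geq|g|-3\ell(g)\geq\tfrac34|g|\,.$$
If $f_i\neq g$, then the part of $Q$ belonging to $\beta_i$ is contained in a
piece common to $f_i$ and $g$. Its length is thus at most $\ell(g)$ and at most
$\ell(f_i)$. By (\ref{beta}), $Q$ can contain the whole of $\beta_i$ only if
$f_i=g$.

Consecutive faces are different, so $Q$ overlaps at most three consecutive arcs
$\beta_i$ in positive length, and at most one of these has $f_i=g$. If there are
three, it is the middle one. In every case
$$|Q|\leq|g|/2+2\ell(g)\leq\tfrac23|g|\,,$$
a contradiction. \qed

\begin{lemma}\label{forestB}
Let $X$ satisfy {\rm (B)}, and let the blocks of each face be its two sets of
alternate edges. Then $W(\cB)$ is a forest.
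\end{lemma}
\proof
Join the center of each face to the midpoints of its edges, and make each
resulting quadrilateral a unit square. In this square complex, the link of an
original vertex is unchanged, the link of a midpoint is a complete bipartite
graph, and the link of the center of $f$ is a cycle of length $|f|\geq4$. No link
has a cycle of length less than $4$. By Gromov's link condition
\cite[Chapter II.5]{BH}, the square complex is CAT(0).

A cycle (\ref{cycle}) gives a closed path passing in turn through the center of
$f_i$ and the midpoint of $e_i$, for $i=1,\dots,n$. At the midpoint of $e_i$ its
angle is $\pi$, because $f_i\neq f_{i+1}$. At the center of $f_i$ its angle is
at least $\pi$, because $e_{i-1}$ and $e_i$ are different and not consecutive.
So the path is a local geodesic. In a CAT(0) space every local geodesic is a
geodesic \cite[Proposition II.1.4]{BH}, and therefore cannot be closed. \qed

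\vskip0.1in
\noindent{\it Proof of Proposition \ref{blocks}.}
Suppose that (A) holds. Then $\lambda(f)\leq1/12$ for every face, so Lemma
\ref{partition} applies with $L=|f|$ and $s=3\ell(f)$. Independently for each
face, choose uniformly among the finitely many partitions with the properties
stated in that lemma. The wall graph is a forest by Lemma \ref{forestA}. A block
$B$ of $f$ satisfies $1/|B|\leq9\lambda(f)$, so (\ref{harmonic}) holds with
$\theta=3/4$.

If (A) fails, then (B) holds and there is at least one face. Take the blocks of
Lemma \ref{forestB}, and put $\theta=\sup_e\sum_{f\ni e}2/|f|$. \qed

\section{Labeled forests}\label{levels}

The next proposition lets every block claim one of its edges, in such a way that
all other blocks at that edge are placed above it.

\begin{propo}\label{master}
Let $\cB$ be a block system such that $W(\cB)$ is a forest and
{\rm(\ref{harmonic})} holds for some $\theta\in(0,1)$. Then there is a random
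choice of a level $h(B)\in\{0,1,2,\dots\}$ and an edge $\sigma(B)\in B$ for every
block $B$, with law depending canonically on $\cB$ and $\theta$, such that almost
surely
\begin{equation}\label{order}
B'\neq B,\quad\sigma(B)\in B'\quad\Longrightarrow\quad h(B')>h(B)\,.
\end{equation}
\end{propo}
\proof
Call a pair $(B,e)$ with $e\in B$ an {\bf incidence}. The incidences are the
edges of $W(\cB)$. We shall give each of them a label $(n,i)$, where $n\geq0$ and
$i\in\{0,1\}$. The label will mean that $h(B)=n$, and that $\sigma(B)=e$ if and
only if $i=1$.

Put $\pi_n=(1-\theta)\theta^n$ for $n\geq0$, and $\pi_{-1}=0$. For a block $B$,
put $u_B=1/|B|$ and define a probability distribution on labels by
$$q_B(n,1)=\pi_nu_B\,,\qquad q_B(n,0)=\pi_n(1-u_B)\,.$$
For each node of $W(\cB)$ we define a joint law of the labels of the incidences
at that node. In these laws the incidence $(B,e)$ will have distribution $q_B$,
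whether we look at it from $B$ or from $e$.

\smallskip\noindent
{\bf The law at a block $B$.} Choose $n$ with probability $\pi_n$, and
independently choose $e\in B$ uniformly. Label $(B,e)$ by $(n,1)$ and all other
incidences at $B$ by $(n,0)$. Each incidence has distribution $q_B$.

\smallskip\noindent
{\bf The law at an edge $e$.} Put $s=\sum_{B\ni e}u_B$, so that
$s\leq\theta<1$. For $B\ni e$ and $n\geq0$, let
\begin{equation}\label{rho}
\rho_B(n)=\frac{\pi_n(1-u_B)-\pi_{n-1}(s-u_B)}{1-s}\,.
\end{equation}
These numbers are nonnegative. This is clear for $n=0$. For $n\geq1$ we have
$\pi_n=\theta\pi_{n-1}$ and
$$\theta(1-u_B)\geq\theta-u_B\geq s-u_B\,.$$
Their sum over $n$ is $((1-u_B)-(s-u_B))/(1-s)=1$. Now label the incidences at
$e$ as follows.
\begin{itemize}
\item For each $B\ni e$ and $n\geq0$, with probability $\pi_nu_B$, label $(B,e)$
by $(n,1)$ and all other incidences at $e$ by $(n+1,0)$.
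\item With the remaining probability $1-s$, label each incidence $(B,e)$ by
$(n_B,0)$, where the $n_B$ are independent and $n_B$ has distribution $\rho_B$.
\end{itemize}
The incidence $(B,e)$ gets the label $(n,1)$ with probability $\pi_nu_B$. By
(\ref{rho}), it gets the label $(n,0)$ with probability
$$\pi_{n-1}(s-u_B)+(1-s)\rho_B(n)=\pi_n(1-u_B)\,.$$
So its distribution is again $q_B$. This construction also makes sense when
infinitely many blocks contain $e$.

\smallskip\noindent
{\bf Gluing.} We label the components of $W(\cB)$ independently. In a component,
choose a starting node and sample the labels at it from its law. Then move
outwards. At each new node exactly one incidence is already labeled, since the
component is a tree. Sample the remaining labels from the law at that node,
conditioned on the known label, using fresh randomness. The two distributions of
each incidence agree, so by induction the labels at every node have the
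prescribed law.

The result does not depend on the starting node. It suffices to compare two
adjacent starting nodes $B$ and $e$. Both give the following procedure: sample
the label of $(B,e)$ from $q_B$, sample the other labels at $B$ and at $e$
independently given this label, and continue outwards. Hence the law of the
labeling is canonical.

By the law at $B$, all incidences at $B$ have the same first coordinate, which
we call $h(B)$. Exactly one of them has second coordinate $1$, and it defines
$\sigma(B)$. By the law at $\sigma(B)$, every other block containing this edge
has level $h(B)+1$. This proves (\ref{order}). \qed

\section{The proof of Theorem \ref{theorem2}}

Let $X=(G,\cF)$ be thin. Choose $\cB$ by Proposition \ref{blocks}, and then $h$
and $\sigma$ by Proposition \ref{master}. A face $f$ has finitely many blocks, so
$$H(f)=\max\{h(B): B\mbox{ is a block of }f\}$$
is a nonnegative integer. Choose a block $B_f$ attaining this maximum, uniformly
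and independently for different faces, and put $e(f)=\sigma(B_f)$.

If another face $f'$ contains $e(f)$, then one of its blocks contains $e(f)$, and
by (\ref{order}) that block has level greater than $h(B_f)$. Therefore
\begin{equation}\label{faces}
f'\neq f,\quad e(f)\in f'\quad\Longrightarrow\quad H(f')>H(f)\,.
\end{equation}
In particular the edges $e(f)$ are pairwise different. Let $K$ be the graph
obtained from $G$ by deleting all of them. The law of $K$ is canonical. We show
that $K$ is a tree.

We assign to each directed edge $e$ of $G$ a walk $w(e)$ in $K$ with the same
endpoints, in a way that respects reversal. For $e\in K$, let $w(e)=e$. For
$e=e(f)$ we use induction on $H(f)$. Let $a_1\cdots a_m$ be the path around $f$
from the initial vertex of $e$ to its terminal vertex that avoids $e$. Each $a_j$
either lies in $K$ or equals $e(g)$ for some face $g\neq f$. In the second case
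$f$ contains $e(g)$, so $H(g)<H(f)$ by (\ref{faces}). Thus every $w(a_j)$ is
already defined, and we put
$$w(e)=w(a_1)\cdots w(a_m)\,.$$
Since $G$ is connected, so is $K$.

Replacing each edge $e$ of a walk by $w(e)$ defines a homomorphism
$\pi_1(G)\to\pi_1(K)$, which restricts to the identity on $\pi_1(K)$. By the
definition of $w(e(f))$, the walk around $f$ is sent to a walk that reduces to
the trivial one. Hence this surjective homomorphism factors through the
fundamental group of $X$, which is trivial. So $\pi_1(K)$ is trivial, and $K$ is
a spanning tree of $G$. \qed

\section{The proof of Theorem \ref{theorem1}}

Let $(X,o)$ have law $\mu$, let $G$ be its graph, and let $a(v)$ be the label of
the vertex $v$. Fix $r\geq1$ and $\epsilon>0$. It is enough to find a finite
labeled graph with degrees at most $d$ in which the frequency of each $r$-ball is
within $3\epsilon$ of its probability under $\mu$. Let $K$ be the spanning tree
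given by Theorem \ref{theorem2}. We record the edges of $G$ in the labels of
$K$, approximate the labeled tree, and read the edges back. The passage from a
spanning tree to soficity is standard \cite{EL,AHNR}; we include it for
completeness.

\vskip0.1in
\noindent
{\bf Step 1.} For $R\geq1$, let $G_R$ be the subgraph of $G$ formed by the edges
whose endpoints are at distance at most $R$ in $K$. As $K$ is connected, we can
fix $R$ so that the $r$-balls around $o$ in $G$ and in $G_R$ coincide with
probability greater than $1-\epsilon$.

Color the vertices by independent uniform colors $c(v)\in\{1,\dots,n\}$. Fix $n$
so large that, with probability greater than $1-\epsilon$, the colors in the ball
of radius $(r+2)R$ around $o$ in $K$ are all different. Let $S(v)$ be the set of
colors of the neighbors of $v$ in $G_R$. Then $|S(v)|\leq d$. Write $K_*$ for the
tree $K$ with the labels $(a(v),c(v),S(v))$. These labels come from a finite set.

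The tree and the colors are canonical, so by Lemma \ref{canon} the decorated
complex is involution-invariant. Apply (\ref{inv}) to functions that depend only
on $K_*$ and vanish unless the two vertices are adjacent in $K$. This shows that
$(K_*,o)$ is involution-invariant. By Proposition \ref{trees}, it is the local
limit of finite labeled graphs $Y_j$ with degrees at most $d$.

\vskip0.1in
\noindent
{\bf Step 2.} Let $Y$ be any graph with labels of the form $(a(v),c(v),S(v))$,
where $|S(v)|\leq d$. Say that $v$ {\bf points to} a vertex $u\neq v$ if
$c(u)\in S(v)$ and $u$ is the unique vertex of color $c(u)$ within distance $R$
of $v$. Let $\Phi(Y)$ be the graph on the vertices of $Y$, with labels $a(v)$, in
which two vertices are adjacent when each points to the other.

A vertex points to at most $d$ vertices, so $\Phi(Y)$ has degrees at most $d$.
The neighbors of $v$ in $\Phi(Y)$ are determined by the $2R$-ball around $v$ in
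$Y$. Hence the $r$-ball around a vertex of $\Phi(Y)$ is determined by the
$(r+2)R$-ball around that vertex in $Y$.

\vskip0.1in
\noindent
{\bf Step 3.} Suppose that the colors in the $(r+2)R$-ball around $o$ in $K$ are
all different. Then every vertex within distance $rR$ of $o$ in $K$ has the same
neighbors in $\Phi(K_*)$ as in $G_R$. By Step 1, the $r$-balls around $o$ in
$\Phi(K_*)$ and in $G$ therefore coincide with probability greater than
$1-2\epsilon$.

By Step 2, for each of the finitely many labeled $r$-balls $\alpha$, the
frequency $p_{\Phi(Y_j)}(\alpha)$ tends to the probability that the $r$-ball
around $o$ in $\Phi(K_*)$ is $\alpha$. So for large $j$ and all $\alpha$,
$$\big|p_{\Phi(Y_j)}(\alpha)-\mu(\mbox{the $r$-ball of $G$ around $o$ is }\alpha)
\big|<3\epsilon\,.$$
Taking disjoint copies, we may make the number of vertices as large as we like.
Letting $r\to\infty$ and $\epsilon\to0$ gives the required sequence. \qed

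\end{document}
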